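\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title[Invasion by the Rest State]{Invasion by the Rest State in Complex
Ginzburg Landau Equations and near Weakly Subcritical Hopf Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

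\begin{document}

\begin{abstract}
In a bistable complex Ginzburg Landau equation $U_t=\alpha\Delta U+G(|U|^2)U$
the rest state $U=0$ competes with a uniform oscillation. For real coefficients
Maxwell's rule decides which state invades. We prove that the rest state always
invades once the nonlinear dispersion $\Im G$ has size $\Omega\gg1$, for every
$\alpha$ with positive real part, every bistable $\Re G$ and every space
dimension. It suffices that the initial amplitude lies below the unstable
threshold on one small ball. The solution then dies out in a region which expands
at a speed of order at least $\sqrt\Omega$, and this order is sharp. Strong
dispersion is the generic situation near a weakly subcritical Hopf bifurcation,
and we prove the corresponding result for reaction diffusion systems without gauge
symmetry. We also verify all hypotheses of the stability theorem of Beyn and
D\"oding for explicit traveling oscillating fronts with arbitrarily large
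$\Omega$. The main tool is a Lyapunov functional which combines a weighted mass
with a two-point phase correlation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is about the long time behavior of large solutions of
\begin{equation}\label{CGL}
 U_t=\alpha\Delta U+G(|U|^2)U,\qquad x\in\R^n,\ t\ge0,
\end{equation}
where $U$ and $G$ are complex-valued and $\Re\alpha>0$. The standard example is
the quintic equation
\begin{equation}\tag{QCGL}\label{QCGL}
 U_t=\alpha\Delta U+\beta_1U+\beta_3|U|^2U+\beta_5|U|^4U .
\end{equation}
In the bistable case $\Re G$ is negative at $0$ and changes sign at two values
$s_-<s_+$. The kinetics then has two attractors, the rest state and an
oscillation with $|U|^2=s_+$. For $n=1$ they may be connected by a traveling
oscillating front (TOF)
\[
 U(x,t)=e^{-i\omega t}V(x-ct),\qquad V(-\infty)=0,\quad |V(+\infty)|^2=s_+ .
\]
Beyn and D\"oding \cite{BD1,BD2} proved that a TOF is stable under small
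perturbations. They assume that the front exists, that it moves into the
oscillation ($c>0$), and that it satisfies an eigenvalue condition.

Our aim is to decide, without hypotheses on fronts and for large data, which of
the two states invades the other. For real coefficients and nonnegative data the
answer is classical \cite{FM}: the nonzero state invades if
$\int_0^{s_+}G(s)\,ds>0$, and the rest state invades if this integral is negative.
There are two obstacles in the complex case. First, there is no comparison
principle and no gradient structure. Second, $\Im G$ does not appear in the
balance law for $|U|^2$, so the usual estimates cannot detect its influence.

We consider the regime of strong nonlinear dispersion,
\begin{equation}\label{G}
 G=g+i\Omega h,\qquad g,h\ \text{real-valued},\qquad \Omega\gg1,
\end{equation}
under the following conditions.

\begin{assumption}\label{A1}
We have $\Re\alpha>0$, $g\in C^1([0,\infty))$, $g(0)<0$ and
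$\limsup_{s\to\infty}g(s)<0$. The first positive zero of $g$ is denoted by
$s_-$, with $s_-=\infty$ if there is none.
\end{assumption}

\begin{assumption}\label{A2}
The function $h$ belongs to a fixed compact subset $\HH$ of
$C^2_{\mathrm{loc}}([0,\infty))$. No element of $\HH$ is constant on an interval.
\end{assumption}

For \eqref{QCGL} one removes $\Im\beta_1$ by a rotation and takes
$\Omega=|(\Im\beta_3,\Im\beta_5)|$ and $\HH=\{b_3s+b_5s^2:b_3^2+b_5^2=1\}$.

The regime \eqref{G} is the one that arises generically in applications. At a
weakly subcritical Hopf bifurcation the cubic coefficient of the normal form is
$\delta+i\beta$ with $0<\delta\ll1$, and there is no reason for $\beta$ to be
small. Rescaling the real parts to order one gives $\Omega\sim1/\delta$; compare
\cite{EI}. We show that in this regime the rest state invades whatever the sign of
$\int_0^{s_+}g$. This is not caused by a linear instability of the oscillation.
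For real $\alpha$ and $g'(s_+)<0$, the symbol of the linearization at the
oscillation has the eigenvalues $-\alpha|\xi|^2$ and
$2s_+g'(s_+)-\alpha|\xi|^2$ for every $\Omega$.

The mechanism is known in the physics literature. Differences in amplitude create
phase gradients, and phase gradients dissipate amplitude. Popp, Stiller, Kuznetsov
and Kramer \cite{PSKK} used it to explain the arrest of blow-up. Coullet and
Kramer \cite{CK} described the resulting \emph{retracting fronts} by formal
arguments and simulations, and their work comes closest to our conclusions. We are
not aware of an earlier proof. Existence and stability of fronts for nearly real
coefficients are treated in \cite{JKP,Kap}, exact fronts and selection rules in
\cite{vSH}, and global convergence for gradient systems in \cite{Ris}. The recent
selection theorem \cite{ACR} for pattern-forming fronts concerns data near a given
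front. A linear analog of our mechanism is the quenching of flames by shear flows
\cite{CKR}.

To make the mechanism quantitative we use the phase correlation between two points
at distance $\Omega^{-1/2}$. Its time derivative is the gradient of a large
pressure, which depends on $|U|^2$ only, plus errors controlled by the dissipation
of mass. We add a small multiple of this correlation to a weighted mass, in the
spirit of hypocoercivity \cite{Vil}. Since the correlation contains no
derivatives and is truncated in amplitude, the argument needs no pointwise bounds
that are uniform in $\Omega$.

Section \ref{sec2} states the three main theorems. Section \ref{sec3} derives the
balance laws and Section \ref{sec4} the Lyapunov estimate. In Section \ref{sec5}
we show that the amplitude becomes independent of $x$ as $\Omega\to\infty$, which
completes the proof for \eqref{CGL}. Reaction diffusion systems are treated in
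Section \ref{sec6} and explicit fronts in Section \ref{sec7}.

\section{Assumptions and main results}\label{sec2}

By a solution we mean the mild solution with initial value in $L^\infty$. It is
classical for $t>0$ and bounded on compact subintervals of its interval of
existence. For real $\alpha$, Assumption \ref{A1} and the maximum principle show
that all solutions of \eqref{CGL} are global and bounded. For complex $\alpha$ we
refer to \cite{GV} for conditions which ensure global existence. We write
$B_r(x_0)$ for balls in $\R^n$.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} be satisfied. There are constants
$c_*,\nu,\sigma,\ell_0,\Omega_1>0$, depending only on $n,\alpha,g,\HH$, such that
a global solution of \eqref{CGL}, \eqref{G} with $|U_0|\le M$ satisfies
\begin{equation}\label{main}
 \int_{|x-x_0|\le c_*\sqrt\Omega\,t}|U(x,t)|^2\,dx\le C(M,\Omega)\,e^{-\nu t},
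 \qquad t\ge0,
\end{equation}
in each of the following cases.
\begin{enumerate}[i)]
\item $\Omega\ge\Omega_1$ and
$\int e^{-\ell_0|x-x_0|}|U_0(x)|^2\,dx\le\sigma$.
\item $|U_0|^2\le s_0$ on $B_\rho(x_0)$ for some $s_0<s_-$ and $\rho>0$, and
$\Omega\ge\Omega_0(M,s_0,\rho)$. Here the constant in \eqref{main} also depends
on $s_0$ and $\rho$.
\end{enumerate}
\end{theorem}

For bounded solutions, \eqref{main} and parabolic regularity give uniform
exponential decay in any smaller cone. If $U_0\to0$ as $|x|\to\infty$, then i)
applies to all $x_0$ outside a compact set, and the solution dies out on all of
$\R^n$. Thus for $\Omega\ge\Omega_1$ there are no pulses of any size, whether
stationary, moving or breathing. Likewise, every TOF has speed
$c\ge c_*\sqrt\Omega$.

\begin{remark}
The theorem is sharp in two respects. The threshold $s_-$ cannot be raised, since
$|U|^2\equiv s_-$ for constant data of this amplitude. The order $\sqrt\Omega$
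cannot be improved either. Let $\alpha$ be real, and let $U_0$ agree with a uniform
oscillation $U_+$ outside a compact set. Both solutions are bounded independently of
$\Omega$, so $|U-U_+|$ is a subsolution of $v_t=\alpha\Delta v+C\Omega v$. Hence
$U-U_+\to0$ for $|x|\ge C'\sqrt\Omega\,t$.
\end{remark}

Next we consider a system without gauge symmetry,
\begin{equation}\label{RD}
 u_t=A\Delta u+f(u,p),\qquad x\in\R^n,\quad u\in\R^m,\quad p=(\mu,\delta)\in\R^2,
\end{equation}
where $f$ is smooth and $f(0,p)=0$. Let $J=D_uf(0,0)$.

\begin{assumption}[Bautin Condition]\label{A3}
The matrix $J$ has simple eigenvalues $\pm i\omega_0\ne0$, and its other
eigenvalues have negative real part. The normal form of $\dot u=f(u,p)$ on the
center manifold is
\begin{equation}\label{NF}
 \dot z=(\mu+i\omega(p))z+(\delta+i\beta(p))|z|^2z+\beta_5(p)|z|^4z+O(|z|^6)
\end{equation}
with $\Re\beta_5(0)=-1$ and $\beta(0)\ne0$.
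\end{assumption}

This is the generic degenerate Hopf bifurcation with negative second Lyapunov
coefficient \cite[Sec.~8.3]{Kuz}. For $\mu=-b\delta^2$ with $0<b<\frac14$ and small
$\delta>0$, the stable equilibrium $u=0$ coexists with a stable limit cycle of
amplitude $O(\sqrt\delta)$. Let $e$ and $e^*$ be right and left eigenvectors of $J$
for $i\omega_0$ with $e^*e=1$.

\begin{assumption}[Diffusion Condition]\label{A4}
All eigenvalues of $-A$ and of $J-\kappa A$, $\kappa>0$, have negative real part.
Moreover, $\alpha:=e^*Ae$ has positive real part.
\end{assumption}

This says that diffusion does not destabilize the rest state. It holds
automatically if $A$ is a positive multiple of the identity.

\begin{theorem}\label{T2}
Let Assumptions \ref{A3} and \ref{A4} be satisfied and let $0<b<\frac14$. There
are $r_0,a_0,c_*>0$ such that for all $M,\rho>0$ there is $\delta_0>0$ with the
following property. Let $0<\delta<\delta_0$, $\mu=-b\delta^2$, and
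\begin{equation}\label{RDdata}
 |u_0|\le M\sqrt\delta\ \text{ on }\R^n,\qquad
 |u_0|\le a_0\sqrt\delta\ \text{ on some ball of radius }\rho/\delta .
\end{equation}
\begin{enumerate}[i)]
\item If $n=1$, or if $A$ is a multiple of the identity, then the solution of
\eqref{RD} is global and $|u|\le r_0$.
\item For arbitrary $n$ and $A$, if the solution is global and $|u|\le r_0$, then
\[
 \sup_{|x|\le c_*\sqrt\delta\,t}|u(x,t)|\to0\quad\text{exponentially as }t\to\infty .
\]
\end{enumerate}
Assertion ii) also holds if \eqref{RDdata} is replaced by the condition that
$u_0(x)\to0$ as $x_1\to-\infty$.
\end{theorem}

A real amplitude equation would predict speeds of order $\delta$ and a reversal of
direction at $b=\frac3{16}$. Theorem \ref{T2} shows that the speed is at least of
the larger order $\sqrt\delta$, and that the rest state invades for every $b$.

Our last result concerns the fronts themselves. Let $L:H^2\subset L^2\to L^2$ be
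the linearization of \eqref{CGL}, written as a real system, at a TOF in the
co-moving and co-rotating frame. Beyn and D\"oding \cite[Theorem~2.5]{BD1} assume
that $G\in C^3$ and
\begin{equation}\label{BDhyp}
 \Re G(0)<0,\qquad c>0,\qquad \Re G'(s_+)<0,\qquad \Re(\bar\alpha G'(s_+))<0,
\end{equation}
together with the following eigenvalue condition.
\begin{itemize}
\item[(E)] We have $\dim\ker L=\dim\ker L^2=1$. There is $\beta_E>0$ such that
$\Re\lambda<-\beta_E$ for all $\lambda$ in the spectrum of $L$ for which
$\lambda-L$ is Fredholm of index $0$.
\end{itemize}
They conclude that the TOF is exponentially stable with asymptotic phase. The
admissible perturbations are small in $H^1$ with a slowly growing exponential
weight, up to a small change of the limit at $+\infty$.

\begin{theorem}\label{T3}
Let $n=1$, $\alpha=1$, $s_-\in(0,1)$ and $a=1-s_-$. Let $0<\eps\le3$ with
$\eps a\le\frac12$, and set $\vartheta=\sqrt{3-\eps}$ and
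\[
 G(s)=(1-s)(s-s_-)+i\vartheta(1-s)\Big(a-\frac4\eps(1-s)\Big).
\]
Then \eqref{CGL} has the TOF
\[
 V(x)=\big(1+e^{-2x/\sqrt\eps}\big)^{-(1+i\vartheta)/2},\qquad
 c=\frac{2-\eps a}{\sqrt\eps},\qquad \omega=0,
\]
and it satisfies \eqref{BDhyp} and {\rm(E)}. In particular, it is stable in the
sense just described.
\end{theorem}

The profile belongs to the family of exact fronts in \cite{vSH}; the new assertion
is (E). Up to scaling, $\Re G$ is an arbitrary bistable real part of \eqref{QCGL},
and $\Omega\sim1/\eps$ is arbitrarily large. For $s_-<\frac13$ these stable fronts
move against Maxwell's rule.

We do not prove that general large data converge to a TOF, and we do not determine
their exact speed. Condition (E) also remains open for the dispersion $h(s)=s$.

\section{Balance laws in weighted spaces}\label{sec3}

We treat \eqref{CGL} and a rescaled version of \eqref{RD} together, as real systems
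\begin{equation}\label{sys}
 u_t=A\Delta u+f(u)
\end{equation}
with fixed $A$ and with $f$ depending on $\Omega$. A \emph{weight} with rate
$\ell>0$ and center $x_0$ is the function
\[
 w(x)=\exp\big(-\langle\ell(x-x_0)\rangle\big),\qquad
 \langle\xi\rangle=(1+|\xi|^2)^{1/2}.
\]
It satisfies $|\nabla w|\le\ell w$, $|\nabla^jw|\le C_j\ell^jw$ and
$\int w=C\ell^{-n}$. We assume that there are functions $z=z(u)\in\C$ and
$y=y(u)\in\R^{m-2}$, and we set
\[
 s=|z|^2,\qquad N_w=\int w|u|^2,\qquad
 Q_w=\int w\big(|\nabla u|^2+\Omega^2|y|^2\big).
\]

\begin{assumption}[Balance Condition]\label{A5}
Let $g$ and $h$ be as in Assumptions \ref{A1} and \ref{A2}. For all large $\Omega$
the solutions under consideration have the following properties, with constants
independent of $\Omega$, $h$, $w$ and the solution.
\begin{enumerate}[i)]
\item On the range of $u$ we have $C^{-1}|u|^2\le s+|y|^2\le C|u|^2$ and
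$|Dz|+|D^2z|\le C$. There is $\omega\in\R$, which may depend on $\Omega$, such that
\begin{equation}\label{drift}
 Dz(u)f(u)=i(\omega+\Omega h(s))z+O(|z|+\Omega^2|y|^2)
\end{equation}
uniformly for $s$ in bounded sets.
\item For every weight with $\ell\le\sqrt\Omega$ there is a functional $E_w$,
continuous for $t\ge0$ and differentiable for $t>0$ along the solution, with
\begin{gather}
 \Lambda^{-1}N_w\le E_w\le\Lambda N_w,\qquad
 \Big|E_w-\int ws\Big|\le C\Omega^{-2}(Q_w+\ell^2N_w),\label{equiv}\\
 E_w'\le-c_0Q_w+C_0\ell^2N_w+2\int w\,s\,g(s),\qquad c_0>0.\label{mass}
\end{gather}
\end{enumerate}
\end{assumption}

For \eqref{CGL} this holds with $z=U$, $y=0$, $E_w=N_w$ and $\Lambda=1$. Indeed,
\[
 N_w'=-2\Re\alpha\int w|\nabla U|^2-2\Re\Big(\alpha\int\bar U\,\nabla U\cdot\nabla w\Big)
 +2\int w\,s\,g(s),
\]
and Young's inequality gives \eqref{mass}. From here to the end of Section
\ref{sec5}, $\Omega\ge1$ is large enough for Assumption \ref{A5} to hold.

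By Assumption \ref{A1} there are $\gamma,\theta,\Gamma>0$ such that
$2sg(s)\le\Gamma$ and
\[
 2sg(s)-\tfrac12c_0\Omega^2|y|^2\le-4\gamma|u|^2+\Gamma\one_{\{s\ge\theta\}} .
\]
Fix $\ell_0\in(0,1]$ with $C_0\ell_0^2\le\gamma$. Then \eqref{mass} gives
\begin{equation}\label{mass2}
 E_w'\le-\tfrac12c_0Q_w-3\gamma N_w+\Gamma\int w\one_{\{s\ge\theta\}},
 \qquad\ell\le\ell_0 .
\end{equation}
In particular, for all centers and all times of existence,
\begin{equation}\label{apriori}
 |u_0|\le M\quad\Longrightarrow\quad N_w(t)\le C(1+M^2)\ell^{-n},
 \qquad\ell\le\ell_0 .
\end{equation}

The second balance law contains the dispersion. Let $d=\Omega^{-1/2}$, let
$\tau_jv=v(\cdot+de_j)$ be the shift in the $j$-th coordinate, and set
\[
 \dv_d\psi=d^{-1}\sum_{j=1}^n(\psi_j-\tau_j^{-1}\psi_j).
\]

\begin{lemma}\label{Lmom}
Let Assumption \ref{A5} be satisfied, and let $|h'|\ge b_0>0$ on
$[\theta_1,\theta_2]\subset(0,\infty)$. Then there is a nondecreasing function $P$
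with $P=0$ on $[0,\theta_1]$ and $P=1$ on $[\theta_2,\infty)$ which has the
following property. For every weight with $\ell\le1$ and every
$\psi\in C^1(\R^n,\R^n)$ with $|\psi|+|\nabla\psi|\le C_\psi w$, there is a
functional $I$ such that
\begin{equation}\label{mom}
 |I|\le CN_w,\qquad
 \Big|I'+\sqrt\Omega\int P(s)\dv_d\psi\Big|\le C(Q_w+N_w).
\end{equation}
The constant depends on $\theta_1,\theta_2,b_0,C_\psi$, but not on $\Omega$,
$h$ or $w$.
\end{lemma}

\begin{proof}
Fix a real function $0\ne\chi\in C_c^\infty((\theta_1,\theta_2))$ and set
\[
 \Psi=\chi(s)z,\qquad \Pi(s)=\int_0^sh'(r)\,r\,\chi(r)^2\,dr,\qquad
 P=\frac{\Pi}{\Pi(\theta_2)} .
\]
Since $h'$ has one sign on $[\theta_1,\theta_2]$, the function $P$ has the stated
shape and $|\Pi(\theta_2)|$ is bounded from below. Define
\[
 I=\frac1{\Pi(\theta_2)}\sum_j\int\psi_j\,\Im(\bar\Psi\,\tau_j\Psi).
\]
Shifts of length at most $d$ change $w$ by a bounded factor, because $\ell d\le1$.
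Together with $|\Psi|\le C\min(1,|u|)$ this gives $|I|\le CN_w$.

A rotation of $z$ leaves $s$ unchanged, so \eqref{drift} implies
\[
 \Psi_t=D_u\Psi\,A\Delta u+i(\omega+\Omega h(s))\Psi+R,\qquad
 |R|\le C(|z|+\Omega^2|y|^2).
\]
We estimate the three contributions to $I'$. The term $R$ contributes
$O(N_w+Q_w)$. In the diffusion terms we integrate by parts once. As $\Psi$,
$D_u\Psi$ and $D_u^2\Psi$ are bounded, they are at most
\[
 C\sum_j\int w\big(|\nabla u|+|\tau_j\nabla u|\big)
 \big(|\nabla u|+|\tau_j\nabla u|+|u|+|\tau_ju|\big)\le C(Q_w+N_w).
\]
The rotation contributes
$\Omega\big(h(\tau_js)-h(s)\big)\Re(\bar\Psi\,\tau_j\Psi)$ to
$\partial_t\Im(\bar\Psi\,\tau_j\Psi)$. Consider the function on $\C^2$ given by
\[
 \Phi(z,\tilde z)=\big(h(|\tilde z|^2)-h(|z|^2)\big)
 \Re\big(\overline{\Psi(z)}\Psi(\tilde z)\big)-\Pi(|\tilde z|^2)+\Pi(|z|^2).
\]
Its first term has compact support, and $\Pi$ is eventually constant. So its second
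derivatives are bounded, uniformly for $h\in\HH$. Since $\Pi'=h'|\Psi|^2$, both
$\Phi$ and $D_{\tilde z}\Phi$ vanish for $\tilde z=z$. Hence
$|\Phi|\le C|\tilde z-z|^2$ and
\[
 \Omega\int|\psi_j|\,|\Phi(z,\tau_jz)|\le C\Omega d^2\int w|\nabla u|^2\le CQ_w .
\]
The remaining term is
\[
 \Omega\sum_j\int\psi_j\big(\tau_j\Pi(s)-\Pi(s)\big)
 =-\sqrt\Omega\int\Pi(s)\dv_d\psi ,
\]
which proves \eqref{mom}.
\end{proof}

\section{Lyapunov estimates}\label{sec4}

We now use the pressure term in \eqref{mom} to cancel the source in \eqref{mass2}.
We also need the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
 \int|v|^{2+4/n}\le C\Big(\int|v|^2\Big)^{2/n}\int|\nabla v|^2,
 \qquad v\in H^1(\R^n).
\end{equation}

\begin{lemma}\label{Llyap}
Let Assumption \ref{A5} be satisfied. There are $K,\sigma,\nu,\Omega_1>0$ with
$K/\sqrt{\Omega_1}\le\ell_0$ such that for $\Omega\ge\Omega_1$ and every weight with
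$K/\sqrt\Omega\le\ell\le\ell_0$,
\[
 N_w(t_0)\le\sigma\quad\Longrightarrow\quad
 N_w(t)\le4\Lambda^2e^{-2\nu(t-t_0)}N_w(t_0),\qquad t\ge t_0 .
\]
\end{lemma}

\begin{proof}
Every $h\in\HH$ satisfies $|h'|\ge b_0>0$ on some interval
$[\theta_1,\theta_2]\subset(0,\theta)$. By compactness, finitely many triples
$(\theta_1,\theta_2,b_0)$ suffice for all of $\HH$. So the constants below are
uniform in $h$.

Apply Lemma \ref{Lmom} with $\psi=\nabla w/\ell$. With $\xi=\ell(x-x_0)$ we have
\[
 \dv\psi=\ell w\Big(\frac{|\xi|^2}{\langle\xi\rangle^2}
 -\Delta_\xi\langle\xi\rangle\Big),\qquad
 0\le\Delta_\xi\langle\xi\rangle\le\frac n{\langle\xi\rangle},\qquad
 |\dv_d\psi-\dv\psi|\le Cd\ell^2w .
\]
Thus there is $R=R(n)$ such that, for large $\Omega$,
\[
 \dv_d\psi\ge\tfrac12\ell w-C\ell\one_B,\qquad B=\{|\xi|\le R\}.
\]
Define
\[
 \mathcal E=E_w+\eta I,\qquad \eta=\frac{2\Gamma}{\ell\sqrt\Omega}\le\frac{2\Gamma}K .
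\]
For large $K$ we have $(2\Lambda)^{-1}N_w\le\mathcal E\le2\Lambda N_w$. Since
$P(s)\ge\one_{\{s\ge\theta\}}$, the estimates \eqref{mass2} and \eqref{mom} yield
\[
 \mathcal E'\le-\tfrac12c_0Q_w-3\gamma N_w+C\eta(Q_w+N_w)+C\int_BP(s).
\]
The weight is bounded from below on $B$, and $P(s)=0$ for $s\le\theta_1$. Hence
\eqref{GN} gives
\[
 \int_BP(s)\le C\int|\sqrt w\,u|^{2+4/n}\le CN_w^{2/n}(Q_w+N_w).
\]
Fix $K$ large and $\sigma_1>0$ small. As long as $N_w\le\sigma_1$, we obtain
\[
 \mathcal E'\le-2\gamma N_w\le-2\nu\mathcal E,\qquad \nu=\frac\gamma{2\Lambda}.
\]
With $\sigma=\sigma_1/(8\Lambda^2)$ this keeps $N_w$ below $\sigma_1/2$ for all
$t\ge t_0$, and the assertion follows.
\end{proof}

The speed of invasion comes from the smallest admissible rate. We reach this rate
in finitely many steps.

\begin{lemma}\label{Lcone}
Let Assumption \ref{A5} be satisfied, let $\Omega\ge\Omega_1$ and set $c_*=\nu/K$.
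Let $u$ be a global solution with $|u_0|\le M$. If $N_w(t_0)\le\sigma$ for the
weight with rate $\ell_0$ and center $x_0$, then
\begin{equation}\label{cone}
 \int_{|x-x_0|\le c_*\sqrt\Omega\,t}|u|^2\le Ce^{-\nu t},\qquad t\ge0,
\end{equation}
where $C$ depends only on $M$, $\Omega$ and an upper bound for $t_0$.
\end{lemma}

\begin{proof}
Write $N_{(\ell)}$ for $N_w$ with rate $\ell$ and center $x_0$, and let
$\ell_1=K/\sqrt\Omega$. Suppose that $N_{(\ell)}\le\sigma$ at some time, for some
$\ell\in(\ell_1,\ell_0]$. Then $N_{(\ell)}$ decays exponentially by Lemma
\ref{Llyap}. The weight is comparable to $e^{-\ell|x-x_0|}$, so H\"older's
inequality gives
\[
 N_{(\ell')}\le N_{(\ell/2)}\le CN_{(\ell)}^{1/3}N_{(\ell/4)}^{2/3},
 \qquad\ell'=\max(\ell/2,\ell_1).
\]
The last factor is bounded by \eqref{apriori}. Hence $N_{(\ell')}\le\sigma$ after
an additional time which depends only on $M$ and $\Omega$. Starting from $\ell_0$,
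finitely many steps lead to $N_{(\ell_1)}(t)\le Ce^{-2\nu t}$. On the ball in
\eqref{cone} the weight with rate $\ell_1$ is at least $e^{-1-\nu t}$.
\end{proof}

\section{Equidistribution of the amplitude}\label{sec5}

As $\Omega\to\infty$, the estimate \eqref{mom} forces the pressure to be constant
in space. Because the step $P$ can be placed near any level, the same holds for the
amplitude.

\begin{lemma}\label{Lequi}
Let $u_k$ be solutions on $[0,T]$ which satisfy Assumption \ref{A5} with
$\Omega_k\to\infty$ and $h_k\in\HH$. Suppose that $N_w(u_k(t))\le M_1$ for all
$k$, all $t$ and all weights with rate $\ell_0$. Then there is a function
$\bar s=\bar s(t)$ with $0\le\bar s\le CM_1$ such that, along a subsequence,
\[
 s_k\to\bar s\ \text{ in }L^1_{\mathrm{loc}}(\R^n\times[0,T]),\qquad
 E_w(u_k)\to\bar s\int w\ \text{ in }L^1(0,T)
\]
for every weight $w$.
\end{lemma}

\begin{proof}
By \eqref{mass2}, the integrals $\int_0^TQ_w$ are bounded for $\ell=\ell_0$,
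uniformly in $k$ and in the center. Summation over unit cubes then bounds $N_w$ and
$\int_0^TQ_w$ for every fixed $\ell$. By \eqref{GN}, $s_k$ is bounded in
$L^{1+2/n}$, and $\nabla s_k$ is bounded in $L^1$, on each set $B_1(x)\times(0,T)$,
uniformly in $x$. We pass to a subsequence such that $s_k\rightharpoonup\bar s$ in
$L^{1+2/n}_{\mathrm{loc}}$ and $h_k\to h\in\HH$.

We first show that $\bar s$ does not depend on $x$. Let
$\psi\in C_c^\infty(\R^n,\R^n)$, $0\le t_1<t_2\le T$, $\eps>0$ and
$L\in\mathbb N$. For $i=1,\dots,L$ choose a compact interval in
$((i-1)\eps,i\eps)$ on which $h'\ne0$. For large $k$, Lemma \ref{Lmom} provides
step functions $P_{k,i}$ for these intervals, with constants independent of $k$.
We integrate \eqref{mom} in time, divide by $\sqrt{\Omega_k}$ and use
$\dv_d\psi\to\dv\psi$. This gives
\[
 \int_{t_1}^{t_2}\!\!\int P_{k,i}(s_k)\dv\psi\to0 .
\]
Further,
\[
 \Big|s-\eps\sum_{i=1}^LP_{k,i}(s)\Big|\le\eps+(s-\eps L)_+
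 \le\eps+(\eps L)^{-2/n}s^{1+2/n}.
\]
Letting $k\to\infty$, then $L\to\infty$ and then $\eps\to0$, we find
$\int_{t_1}^{t_2}\int\bar s\dv\psi=0$. Hence $\bar s=\bar s(t)$, and the bound on
$N_w$ implies $\bar s\le CM_1$.

Now fix any weight. By \eqref{equiv}, $E_w(u_k)-\int ws_k\to0$ in $L^1(0,T)$, so
$E_w(u_k)$ converges weakly to $\bar s\int w$. By \eqref{mass}, the functions
$E_w(u_k(t))-Ct$ are nonincreasing and uniformly bounded. Helly's theorem shows
that the convergence is strong in $L^1(0,T)$.

Let $\hat w$ be the weight with rate $\ell$ and center $0$, normalized to have
integral one. We have just shown that $(\hat w*s_k)(x,\cdot)\to\bar s$ in
$L^1(0,T)$ for every $x$. By dominated convergence this also holds in
$L^1_{\mathrm{loc}}$. The bound on $\nabla s_k$ gives
$\|s_k-\hat w*s_k\|_{L^1(B_1(x)\times(0,T))}\le C/\ell$. Since $\ell$ is arbitrary,
$s_k\to\bar s$ in $L^1_{\mathrm{loc}}$.
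\end{proof}

\begin{theorem}\label{Tabs}
Let Assumption \ref{A5} be satisfied, and let $M,\rho>0$ and $0<s_0<s_-$. Then there
is $\Omega_0$ such that for $\Omega\ge\Omega_0$ every global solution with
$|u_0|\le M$ and $\Lambda|u_0|^2\le s_0$ on $B_\rho(x_0)$ satisfies \eqref{cone}.
\end{theorem}

\begin{proof}
We may take $x_0=0$. Let $w_0$ be the weight with rate $\ell_0$ and center $0$.
Choose $s_1\in(s_0,s_-)$ and $b_1>0$ with $g\le-b_1$ on $[0,s_1]$. Then choose
$T>1$ such that
\begin{equation}\label{chooseT}
 \Lambda s_0e^{-2b_1(T-1)}\int w_0<\sigma .
\end{equation}
By Lemma \ref{Lcone} it suffices to show that, for large $\Omega$, we have
$N_{w_0}(t)\le\sigma$ for some $t\le T$. Suppose this fails for solutions $u_k$
with $\Omega_k\to\infty$. By \eqref{apriori}, Lemma \ref{Lequi} applies, and we may
assume that $s_k\to\bar s$ almost everywhere.

We pass to the limit in \eqref{mass}, using $N_w\le\Lambda E_w$ and Fatou's lemma
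for the function $2sg(s)\le\Gamma$. After division by $\int w$ we obtain
$\bar s'\le C_0\Lambda\ell^2\bar s+2\bar sg(\bar s)$ in the sense of distributions.
The rate $\ell$ is arbitrary, hence
\begin{equation}\label{ode}
 \bar s'\le2\bar s\,g(\bar s)\le\Gamma\quad\text{on }(0,T).
\end{equation}
In particular, we may assume that $\bar s(t)-\Gamma t$ is nonincreasing.

For the initial value we use large rates. From \eqref{equiv} and \eqref{mass} we get
\[
 \bar s(t)\le s_0+\Lambda M^2\,\frac{\int_{|x|>\rho}w}{\int w}+C(\ell)\,t .
\]
Letting $t\to0$ and then $\ell\to\infty$ gives $\bar s(0+)\le s_0$. By \eqref{ode},
$\bar s$ has no upward jumps and is nonincreasing as long as $\bar s\le s_1$.
Therefore $\bar s\le s_0$ on $(0,T)$, and then $\bar s(t)\le s_0e^{-2b_1t}$. It
follows that
\[
 \sigma\le\limsup_{k\to\infty}\int_{T-1}^TN_{w_0}(u_k)\,dt
 \le\Lambda\int w_0\int_{T-1}^T\bar s\,dt ,
\]
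which contradicts \eqref{chooseT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Equation \eqref{CGL} satisfies Assumption \ref{A5} with $\Lambda=1$. Case i) is
Lemma \ref{Lcone} with $t_0=0$, because $w\le e^{-\ell_0|x-x_0|}$. Case ii) is
Theorem \ref{Tabs}.
\end{proof}

\section{Reaction diffusion systems near a Bautin point}\label{sec6}

We verify Assumption \ref{A5} for \eqref{RD}. By the normal form theorem there are
local coordinates $(z,y)\in\C\times\R^{m-2}$, depending smoothly on $(u,p)$, in
which $\dot u=f(u,p)$ reads
\begin{equation}\label{NF2}
\begin{aligned}
 \dot z&=(\mu+i\omega)z+(\delta+i\beta)|z|^2z+\beta_5|z|^4z
   +O(|z|^6+|z|^3|y|+|y|^2),\\
 \dot y&=By+O\big((|p|+|u|)|y|+|z|^4\big).
\end{aligned}
\end{equation}
Here $B$ is the stable part of $J$. We have removed the monomials $z^j\bar z^k$
from the second equation and the monomials $z^j\bar z^ky_l$ from the first, up to
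finite order. They are nonresonant because $B$ is stable. We scale $e$ and $e^*$
such that $z=e^*u+O(|u|^2)$ at $p=0$.

Let $X>0$ solve $XB+B^\top X=-I$ and set $H(u)=|z|^2+y^\top Xy$. We use
$|z|^4|y|\le|z|(|z|^6+|y|^2)$ in \eqref{NF2}. For small $r_0$ and $|p|$ this gives
\begin{equation}\label{Hf}
 DH(u)f(u,p)\le2\mu|z|^2+2\delta|z|^4-|z|^6-\tfrac12|y|^2,\qquad|u|\le r_0 .
\end{equation}
Let $2S$ be the Hessian of $H$ at $u=0$, $p=0$. Then $S>0$ and $SJ+J^\top S\le0$.
The matrix $SA+A^\top S$ need not be positive. We correct this by a compensating
term in the manner of Shizuta and Kawashima \cite{SK}.

\begin{lemma}\label{Lcomp}
Let Assumptions \ref{A3} and \ref{A4} be satisfied. There are $c_1,C>0$ and real
symmetric matrices $Y(\kappa)$, continuous in $\kappa>0$, such that
\begin{equation}\label{Y}
 Y(\kappa)(J-\kappa A)+(J-\kappa A)^\top Y(\kappa)=SA+A^\top S-c_1I ,
\end{equation}
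$|Y(\kappa)|\le C/(1+\kappa)$ and $S+\kappa Y(\kappa)\ge C^{-1}I$.
\end{lemma}

The proof is given in the Appendix. For a weight $w$ we set $v=\sqrt w\,u$ and
\[
 E_w=\int wH(u)+\sum_j\big(\partial_jv,Y(-\Delta)\partial_jv\big)_{L^2},
\]
where $Y(-\Delta)$ is the Fourier multiplier $Y(|\xi|^2)$.

\begin{lemma}\label{LRD}
Let Assumptions \ref{A3} and \ref{A4} be satisfied, let $\mu=-b\delta^2$, and let
$r_0$ and $\delta$ be small. Rescale $u,z,y$ by $\delta^{-1/2}$, $x$ by $\delta$,
$t$ by $\delta^2$ and $E_w$ by $\delta^{n-1}$. As long as $|u|\le r_0$ in the
original variables, the rescaled solution satisfies Assumption \ref{A5} with
\[
 \Omega=\delta^{-1},\qquad h(s)=\beta(p)s,\qquad g(s)=-b+s-\tfrac12s^2 .
\]
\end{lemma}

\begin{proof}
We start in the original variables, where the admissible rates are
$\ell\le\sqrt\delta$. Put $r_1=r_0+|p|+\ell$, and let $\|\cdot\|$ be the $L^2$ norm.
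By Plancherel's theorem,
\[
 E_w=\int\hat v^*\big(S+|\xi|^2Y(|\xi|^2)\big)\hat v\,d\xi+O(r_1)\|v\|^2 .
\]
So $E_w$ is equivalent to $\|v\|^2=N_w$ by Lemma \ref{Lcomp}.

We have $D^2H(u)=2S+O(r_1)$ and $\sqrt w\,\nabla u=\nabla v+O(\ell|v|)$. Integration
by parts gives
\begin{align*}
 \frac d{dt}\int wH(u)={}&-\sum_j\big(\partial_jv,(SA+A^\top S)\partial_jv\big)
 +\int w\,DH(u)f(u,p)\\
 &+O\big(r_1\|\nabla v\|^2+\ell\|v\|\|\nabla v\|+\ell^2\|v\|^2\big).
\end{align*}
Moreover, $v_t=A\Delta v+Jv+R_1+R_2$, where $R_1=\sqrt w\,(f(u,p)-Ju)$ and $R_2$ is
the commutator of $\sqrt w$ with $A\Delta$. These terms satisfy
\[
 \|\nabla R_1\|\le Cr_1(\|\nabla v\|+\ell\|v\|),\qquad
 \|R_2\|\le C\ell(\|\nabla v\|+\ell\|v\|).
\]
Note that $|Y(\kappa)|\le C$ and $|\kappa Y(\kappa)|\le C\sqrt\kappa$. Hence, by
\eqref{Y}, the time derivative of the second term in $E_w$ equals
\[
 \sum_j\big(\partial_jv,(SA+A^\top S-c_1I)\partial_jv\big)
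 +O\big(r_1\|\nabla v\|(\|\nabla v\|+\ell\|v\|)\big).
\]
We add the two identities and use Young's inequality. For small $r_1$,
\[
 E_w'\le-\frac{c_1}4\int w|\nabla u|^2+C\ell^2N_w+\int w\,DH(u)f(u,p).
\]
After rescaling, this and \eqref{Hf} become \eqref{mass}. The second estimate in
\eqref{equiv} is the rescaled form of
$|E_w-\int w|z|^2|\le C(\int w|y|^2+\|\nabla v\|^2)$.

Finally, for bounded $s$ the first equation of \eqref{NF2} rescales to
\[
 \dot z=i\big(\delta^{-2}\omega+\delta^{-1}\beta s\big)z
 +O\big(|z|+\delta^{-1/2}|z|^3|y|+\delta^{-3/2}|y|^2\big),
\]
which implies \eqref{drift}. The other bounds in Assumption \ref{A5}\,i) hold because
$(z,y)$ are smooth coordinates on $\{|u|\le r_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For ii) we apply Theorem \ref{Tabs} to the rescaled solution, with $s_0=b$ and
$a_0^2=b/\Lambda$. Note that $g<0$ on $[0,b]$. If $u_0\to0$ as $x_1\to-\infty$, we
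apply Lemma \ref{Lcone} instead, with a center far to the left. In the original
variables the cone in \eqref{cone} has speed $c_*\sqrt\delta$. The solution is
bounded, so $\nabla u$ is bounded for $t\ge1$. Interpolation turns \eqref{cone} into
uniform exponential decay, after we decrease $c_*$.

It remains to prove i). First let $A=a_1I$. The function $H$ is convex for
$|u|\le r_0$, so $\partial_tH(u)\le a_1\Delta H(u)+DH(u)f(u,p)$. By \eqref{Hf} the
last term is negative where $H\ge C\delta$. The maximum principle gives
$H(u)\le C(M)\delta$ for all times.

Now let $n=1$, and suppose that the assertion fails for solutions $u_k$ with
$\delta_k\to0$. Consider the first time at which $\sup|u_k|=r_0$. In the original
variables this time exceeds $1$ for large $k$, and parabolic smoothing gives
$|\partial_xu_k|\le Cr_0$ there. After a translation, $|u_k|\ge r_0/4$ on a fixed
interval around $0$. We pass to the rescaled variables and call this time $T_k$.
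For $n=1$ the rescaling preserves $\int|u|^2dx$. Hence, for every fixed $\ell$ and
the weight with center $0$,
\begin{equation}\label{conc}
 \liminf_{k\to\infty}E_w(u_k(T_k))\ge c_2>0,
\end{equation}
where $c_2$ does not depend on $\ell$.

Let $\ell\ge1$ and $\tau=\ell^{-2}$. In the rest of the proof $C$ may depend on $M$,
but not on $\ell$. By \eqref{mass} and $\int w=C/\ell$,
\[
 E_w(u_k(T_k))\le C\big(E_w(u_k(t))+\ell^{-1}\big),\qquad
 \max(0,T_k-\tau)\le t\le T_k .
\]
If $T_k\le\tau$ along a subsequence, we take $t=0$, where $E_w\le C/\ell$.
Otherwise we apply Lemma \ref{Lequi} on $[T_k-\tau,T_k]$, which is allowed by
\eqref{apriori}. Along a subsequence, the mean of $E_w(u_k)$ over this interval is
then at most $C/\ell+o(1)$. In both cases
$\liminf_kE_w(u_k(T_k))\le C/\ell$. For large $\ell$ this contradicts \eqref{conc}.
\end{proof}

\section{Spectral analysis of explicit fronts}\label{sec7}

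We factorize the linearization and interchange the factors, following Darboux and
Crum \cite{Crum}. This removes both symmetry modes. For the resulting operator the
leading part of the dispersion cancels in the energy estimate.

\begin{proof}[Proof of Theorem \ref{T3}]
We use $x/\sqrt\eps$ and $t/\eps$ as new variables. This replaces $G$ by $\eps G$
and the speed by $c=2-\eps a\ge\frac32$, and it does not affect (E). Write
$q=1+i\vartheta$, $s=|u|^2$ and $r=1-s$. Using $\vartheta^2=3-\eps$ we find
\[
 \eps G(s)=\eps r(a-r)+i\vartheta r(\eps a-4r)=-qr(qr-2s+c).
\]
Let $F(u)=q(1-|u|^2)u$. Since $DF(u)F(u)=qr(qr-2s)u$, this means that
\begin{equation}\label{fact}
 f(u):=\eps G(|u|^2)u=-(DF(u)+c)F(u).
\end{equation}
The profile $V=(1+e^{-2x})^{-q/2}$ solves $V'=F(V)$, and hence
$V''+cV'+f(V)=0$. So it is a TOF with $s_+=1$. The conditions \eqref{BDhyp} follow
from $\Re G(0)=-s_-$ and $\Re G'(1)=-a$.

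\emph{Step 1: the commuted operator.} Let $\MM(x)=DF(V(x))$, a real $2\times2$
matrix. Differentiating \eqref{fact} gives $Df(V)=-\MM'-\MM^2-c\MM$. Therefore
\begin{gather*}
 L=\partial^2+c\partial+Df(V)=(\partial+\MM+c)(\partial-\MM),\\
 \tilde L:=(\partial-\MM)(\partial+\MM+c)=\partial^2+c\partial+W,
 \qquad W=Df(V)+2\MM' ,
\end{gather*}
and $(\partial-\MM)L=\tilde L(\partial-\MM)$. The solutions of $v'=\MM v$ are spanned
by $V'$ and $iV$.

Write $\zeta\in\R^2\cong\C$ as $\zeta=(\zeta_1+i\zeta_2)V/|V|$, and let
$\langle\cdot,\cdot\rangle$ be the real inner product. We have
\[
 \MM'\zeta=D^2F(V)[V',\zeta]
 =-2q\big(V'\langle V,\zeta\rangle+\zeta\langle V,V'\rangle
 +V\langle V',\zeta\rangle\big),\qquad V'=qrV .
\]
From this and the formula for $\eps G$ we compute
\begin{align*}
 \langle\zeta,2\MM'\zeta\rangle
 &=-4sr\big(\eps\zeta_1^2+4\vartheta\zeta_1\zeta_2+(4-\eps)\zeta_2^2\big),\\
 \langle\zeta,Df(V)\zeta\rangle
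 &=\eps r(a-r)|\zeta|^2+2\eps s(2r-a)\zeta_1^2
 +2\vartheta s(8r-\eps a)\zeta_1\zeta_2 .
\end{align*}
The terms $16\vartheta sr\zeta_1\zeta_2$ cancel in the sum, and
\[
 \langle\zeta,W\zeta\rangle=\eps r(a-r)|\zeta|^2
 -2\eps as(\zeta_1^2+\vartheta\zeta_1\zeta_2)-4(4-\eps)sr\zeta_2^2 .
\]
Now $-2(\zeta_1^2+\vartheta\zeta_1\zeta_2)\le(\sqrt{1+\vartheta^2}-1)|\zeta|^2
\le|\zeta|^2$. Hence
\[
 \langle\zeta,W\zeta\rangle\le\eps(a-r^2)|\zeta|^2\le\tfrac12|\zeta|^2 .
\]
Conjugation with $e^{cx/2}$ turns $\tilde L$ into $\partial^2-c^2/4+W$, and
$c^2/4\ge\frac9{16}$. Taking the $L^2$ inner product, we conclude for the
complexified operator that
\begin{equation}\label{gap}
 \tilde LZ=\lambda Z,\quad e^{cx/2}Z\in H^2,\quad\Re\lambda>-\tfrac1{16}
 \qquad\Longrightarrow\qquad Z=0 .
\end{equation}

\emph{Step 2: the point spectrum.} Let
$\beta_E=\min(\frac1{32},\frac12\eps s_-)$ and $\Re\lambda\ge-\beta_E$. The spatial
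exponents $k$ of $Lv=\lambda v$ at $\pm\infty$ solve $k^2+ck=\lambda-\lambda_0$,
where $\lambda_0$ is an eigenvalue of $Df(V(\pm\infty))$. By \cite{Pal,San},
$\lambda-L$ is Fredholm of index $0$ if and only if no exponent is purely imaginary
and the number of stable exponents is the same at both ends.

At $-\infty$ we have $\Re\lambda_0=-\eps s_-<\Re\lambda$. So there are two stable
and two unstable exponents. At $+\infty$ we have $\lambda_0\in\{0,-2\eps a\}$, and
\[
 k=-\tfrac c2\pm\big(\tfrac{c^2}4+\lambda-\lambda_0\big)^{1/2}.
\]
The two exponents with the minus sign satisfy $\Re k<-c/2$. If the index is $0$,
they are the only stable ones. An $L^2$ eigenfunction $v$ and its derivatives are
then $O(e^{-(c/2+\eta)x})$ as $x\to+\infty$, for some $\eta>0$. So \eqref{gap}
applies to $Z=(\partial-\MM)v$. It gives $Z=0$, hence $Lv=0$ and $\lambda=0$. But
for $\lambda=0$ the exponents at $+\infty$ are $\eps a$, $0$, $-c$ and $-2$, so $L$
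is not Fredholm. This proves the second part of (E).

\emph{Step 3: the kernel.} The four exponents for $\lambda=0$ are distinct, and the
coefficients of $L$ converge exponentially. By Levinson's theorem
\cite[Ch.~3, Thm.~8.1]{CL}, the equation $Lv=0$ has a fundamental system with
exactly these rates. So every solution in $L^2(0,\infty)$ is $O(e^{-cx})$. For
$v\in\ker L$, \eqref{gap} now gives $v'=\MM v$. Since $iV\notin L^2$, the kernel is
spanned by $V'$.

Suppose that $Lv=V'$ for some $v\in H^2$. We have $V'=O(e^{-2x})$, and $-3c/4$ is
not an exponent. By the corresponding exponential dichotomy, this equation has a
solution on $(0,\infty)$ which is $O(e^{-3cx/4})$. It differs from $v$ by a
homogeneous solution in $L^2(0,\infty)$, so $v$ and its derivatives are
$O(e^{-3cx/4})$ as well. The function $Z=(\partial-\MM)v$ satisfies
$\tilde LZ=(\partial-\MM)V'=0$. By \eqref{gap} we obtain $Z=0$ and then $Lv=0$, a
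contradiction. Hence $\ker L^2=\ker L$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lcomp}]
Let $\mathcal L_\kappa Y=Y(J-\kappa A)+(J-\kappa A)^\top Y$ act on real symmetric
matrices. Its eigenvalues are the sums $\lambda_i+\lambda_j$, $i\le j$, of the
eigenvalues of $J-\kappa A$. By Assumption \ref{A4} it is invertible for
$\kappa>0$. So \eqref{Y} defines $Y(\kappa)$ for any $c_1$. Since
$\kappa^{-1}\mathcal L_\kappa$ has an invertible limit as $\kappa\to\infty$, the
matrix $\kappa Y(\kappa)$ converges.

At $\kappa=0$ the operator has the simple eigenvalue $0$, with left eigenvector
$Y\mapsto\bar e^\top Ye$. This eigenvalue continues analytically as
$-2\kappa\Re\alpha+O(\kappa^2)$. From the definition of $S$ we get
$\bar e^\top S=\frac12e^*$, and thus
\[
 \bar e^\top(SA+A^\top S)e=\Re\alpha .
\]
Choose $c_1=\Re\alpha/|e|^2$. Then the spectral projection of the right-hand side
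of \eqref{Y} onto the critical eigenvalue vanishes at $\kappa=0$ and is
$O(\kappa)$. So $Y(\kappa)$ stays bounded as $\kappa\to0$, and the bound on $Y$
follows.

Finally, $S_\kappa=S+\kappa Y(\kappa)$ satisfies
\[
 \mathcal L_\kappa S_\kappa=SJ+J^\top S-c_1\kappa I\le-c_1\kappa I .
\]
By Lyapunov's theorem, $S_\kappa>0$ for $\kappa>0$. The limit as $\kappa\to0$ is
$S>0$. The limit $S_\infty$ as $\kappa\to\infty$ solves
$S_\infty A+A^\top S_\infty=c_1I$ and is positive as well. Hence $S_\kappa$ is
uniformly positive.
\end{proof}

\end{document}
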